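\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\InvSub}{InvSub}

\begin{document}
\title[Idempotent deformations via the transfer]{Idempotent deformations of finite groups\\ via the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many constructions in group theory replace a group $G$, functorially, by a group that maps to $G$. Such a construction consists of a functor $\phi:\text{Groups}\ra\text{Groups}$ and a natural transformation $\epsilon_G:\phi(G)\ra G$. The pair $(\phi,\epsilon)$ is an \textbf{idempotent functor} if, for every $G$, both $\epsilon_{\phi(G)}$ and $\phi(\epsilon_G)$ are isomorphisms. An example is $\Omega_k(G)$, the subgroup generated by the elements $x$ with $x^k=1$, together with its inclusion into $G$. Further examples are the cellularization functors studied in \cite{CDFS,FGS,RoSc}.

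Blomgren, Chach\'olski, Farjoun and Segev \cite{BCFS} proved four theorems on the effect of idempotent functors on finite groups. This paper gives a short proof of all four. The first goes back to \cite[Theorem 5.4]{FGS} (see Corollary~\ref{cor finite} below):

\begin{thmA}
Every idempotent functor takes finite groups to finite groups.
\end{thmA}

The other three concern the groups that can be reached from a fixed $G$.

\begin{Def}
For $k\geq 1$, let $\Idem^k(G)$ consist of the isomorphism classes of the groups $\phi_1\cdots\phi_k(G)$, where $\phi_1,\ldots,\phi_k$ are idempotent functors. Put $\Idem(G):=\Idem^1(G)$ and $\Idem^\infty(G):=\bigcup_{k\geq1}\Idem^k(G)$.
\end{Def}

A single step leads to only finitely many groups (see Corollary~\ref{cor finite}):

\begin{thmB}
The set $\Idem(G)$ is finite for every finite group $G$.
\end{thmB}

For simple groups there is a complete list. Let $\InvSub(H_2(G))$ be the set of subgroups of the Schur multiplier $H_2(G)$ that are carried to themselves by every automorphism of $G$. Then (see Theorem~\ref{thm simple}):

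\begin{thmC}
For a finite simple group $G$, the set $\Idem(G)$ is in bijection with $\{0\}\amalg\InvSub(H_2(G))$.
\end{thmC}

Here $0$ corresponds to the trivial group. If $G$ is non-abelian, an invariant subgroup $N$ corresponds to $E/N$, where $E$ is the universal central extension of $G$. The last theorem allows arbitrarily many steps (see Corollary~\ref{cor finite} and Theorem~\ref{thm iterate}):

\begin{thmD}
The set $\Idem^\infty(G)$ is finite for every finite group $G$. For a finite simple group $G$, it equals $\Idem^2(G)$.
\end{thmD}

In \cite{BCFS}, Theorem A is derived from a study of homomorphisms out of nilpotent groups. Theorems B, C and D rest on a classification of the so-called generalized subgroups of an arbitrary finite group, obtained from the homology exact sequences of central extensions. We need neither, and we do not reprove that classification. Instead, all three finiteness statements follow from one estimate: if $|G|=n$, then every group in $\Idem^\infty(G)$ has order at most
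\[n\,b^{\,1+\log_2 n},\qquad\text{where } b=n^{n^2+1}.\]
The point is that idempotent functors preserve the following pair of conditions: the index of the center divides $n$, and $x^n=1$ for all $x$. These conditions bound the commutator subgroup. The abelianization can grow only when the index of the center drops, which happens at most $\log_2 n$ times. For simple groups, one lemma (\ref{lem dichotomy}) then serves for both Theorem C and Theorem D.

We quote two textbook results: the formula for the transfer into the center, and the basic properties of the universal central extension. They are stated in Sections~\ref{sec finite} and~\ref{sec simple}. Several elementary steps are taken from \cite{BCFS,CDFS,FGS}. They are credited where they occur, and proved in full. Numbered references to \cite{BCFS} follow its arXiv version.

\section{Idempotent functors and cellular covers}

This section collects the formal part of the argument. We write $X'$ for the commutator subgroup of $X$ and $Z(X)$ for its center. Following \cite{FGS}, a homomorphism $c:X\ra Y$ is a \textbf{cellular cover} if every homomorphism $X\ra Y$ equals $cg$ for exactly one endomorphism $g$ of $X$. The first two lemmas are standard; compare \cite{FGS} and \cite[2.3, 4.2, 9.2]{BCFS}.

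\begin{lemma}\label{lem cover}
If $(\phi,\epsilon)$ is idempotent, then $\epsilon_Y:\phi(Y)\ra Y$ is a cellular cover for every group $Y$.
\end{lemma}
\begin{proof}
Put $X=\phi(Y)$ and $c=\epsilon_Y$. By naturality, any $f:X\ra Y$ satisfies $f=c\,\phi(f)\,\epsilon_X^{-1}$, and any $g:X\ra X$ satisfies
\[g=\epsilon_X\,\phi(g)\,\epsilon_X^{-1}=\epsilon_X\,\phi(c)^{-1}\phi(cg)\,\epsilon_X^{-1}.\]
So $f$ factors through $c$, and $g$ is determined by $cg$.
\end{proof}

\begin{lemma}\label{lem basic}
Let $c:X\ra Y$ be a cellular cover.
\begin{enumerate}
\item $c^{-1}(Z(Y))\subset Z(X)$.
\item Every homomorphism $X\ra\Ker c$ is trivial.
\item $c(X)$ is normal in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent (1):\quad If $c(x)$ is central, then conjugation by $x$ and the identity of $X$ have the same composition with $c$. Hence they are equal.
\smallskip

\noindent (2):\quad Such a homomorphism and the trivial endomorphism of $X$ have the same composition with $c$.
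\smallskip

\noindent (3):\quad For an inner automorphism $\gamma$ of $Y$ we can write $\gamma c=cg$. Thus $\gamma(c(X))\subset c(X)$.
\end{proof}

We also need a way to produce idempotent functors with a prescribed perfect value. It depends on the following familiar observation.

\begin{lemma}\label{lem rigid}
Two homomorphisms from a perfect group $A$ to a group $Y$ that agree modulo $Z(Y)$ are equal.
\end{lemma}
\begin{proof}
A commutator is unchanged when its entries are multiplied by central elements. So the two homomorphisms agree on commutators, and these generate $A$.
\end{proof}

The functor in the next proof is the cellularization of \cite{RoSc}. Its description is the special case, for a perfect group $A$, of the construction in \cite[Theorem 1]{CDFS}.

\begin{prop}\label{prop realize}
Let $A$ be perfect and let $c:A\ra G$ have central kernel. Assume that every homomorphism $A\ra G$ equals $cg$ for some endomorphism $g$ of $A$. Then $A\in\Idem(G)$.
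\end{prop}
\begin{proof}
For a group $Y$, let $P=P(Y)$ be the free product of copies of $A$ indexed by $\Hom(A,Y)$, with inclusions $i_f:A\ra P$. It is a perfect group. Define the evaluation $v:P\ra Y$ by $vi_f=f$, and put
\[R:=\Ker v,\qquad S:=[P,R],\qquad \phi(Y):=P/S.\]
Let $\pi:P\ra\phi(Y)$ be the projection, and let $\epsilon_Y:\phi(Y)\ra Y$ be induced by $v$. A homomorphism $h:Y\ra W$ gives $P(h):P(Y)\ra P(W)$, defined by $P(h)i_f=i_{hf}$, which is compatible with the evaluations. Hence $\phi$ is a functor and $\epsilon$ is natural. The kernel of $\epsilon_Y$ is central. So, by~\ref{lem rigid}, $j_f:=\pi i_f$ is the only homomorphism $A\ra\phi(Y)$ whose composition with $\epsilon_Y$ is $f$.
\smallskip

\noindent\textbf{The functor is idempotent.}\quad
We have just seen that $\Hom(A,\epsilon_Y)$ is a bijection. Therefore $P(\epsilon_Y):P(\phi(Y))\ra P$ is an isomorphism, and we use it to identify these groups. The evaluation map of $\phi(Y)$ then becomes $\pi$, whose kernel is $S$. Both $\epsilon_{\phi(Y)}$ and $\phi(\epsilon_Y)$ become the projection $P/[P,S]\ra P/S$.

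For $r\in R$, conjugation by $r$ on the perfect group $P/[P,S]$ agrees with the identity modulo the central subgroup $S/[P,S]$. By~\ref{lem rigid} it is the identity. Thus $S=[P,R]\subset[P,S]$, and the projection is an isomorphism.
\smallskip

\noindent\textbf{Its value on $G$ is $A$.}\quad
Take $Y=G$. For each $f:A\ra G$ choose $g_f:A\ra A$ with $cg_f=f$, taking $g_c=\mathrm{id}$. Uniqueness of $j_f$ gives $j_f=j_cg_f$. The images of the $j_f$ generate $\phi(G)$, so $j_c$ is surjective.

Define $u:P\ra A$ by $ui_f=g_f$. Then $cu=v$, so $u(R)$ is central and $u(S)=1$. The induced map $\phi(G)\ra A$ is a left inverse of $j_c$. Hence $j_c$ is an isomorphism.
\end{proof}

\section{Cellular covers of finite groups}\label{sec finite}

In this section we prove the estimate announced in the introduction. Fix a positive integer $n$ and put $b:=n^{n^2+1}$.

\begin{thm}\label{thm bound}
Let $G$ have order $n$, and let $X_k\ra\cdots\ra X_1\ra X_0=G$ be a sequence of cellular covers. Then $|X_k|\leq n\,b^{\,1+\log_2 n}$.
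\end{thm}

By~\ref{lem cover}, every group in $\Idem^\infty(G)$ is the source of such a sequence. There are only finitely many isomorphism classes of groups of bounded order. So we obtain Theorems A and B and the first half of Theorem D:

\begin{cor}\label{cor finite}
If $G$ is finite, then $\Idem^\infty(G)$, and hence also $\Idem(G)$, is a finite set of isomorphism classes of finite groups.
\end{cor}

Write $z(X):=[X:Z(X)]$. We use the following result of Schur \cite[10.1.3]{Rob}:
\begin{itemize}
\item[(T)] If $z(X)$ is finite, then $x\mapsto x^{z(X)}$ is a homomorphism $X\ra Z(X)$, namely the transfer.
\end{itemize}

\begin{Def}
A group $X$ is \textbf{$n$-bounded} if $z(X)$ divides $n$ and $x^n=1$ for all $x\in X$.
\end{Def}

A group of order $n$ is $n$-bounded. The next lemma shows that this property passes to cellular covers. For finite $Y$, its last statement is already in \cite{FGS}.

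\begin{lemma}\label{lem key}
Let $c:X\ra Y$ be a cellular cover with image $I$, and assume that $Y$ is $n$-bounded.
\begin{enumerate}
\item $z(X)$ divides $[IZ(Y):Z(Y)]$, which divides $z(Y)$.
\item $X$ is $n$-bounded.
\item $\Ker c\subset X'$, and consequently $X/X'\cong I/I'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent (1):\quad The subgroup $c^{-1}(Z(Y))$ has index $[IZ(Y):Z(Y)]$ in $X$, and it is central by~\ref{lem basic}(1).
\smallskip

\noindent (2):\quad By (1), $z(X)$ divides $n$. By (T), the map $x\mapsto x^n$ is then an endomorphism of $X$. Its image lies in $\Ker c$, because $y^n=1$ for all $y\in Y$. It is therefore trivial by~\ref{lem basic}(2).
\smallskip

\noindent (3):\quad Write $V=X/X'$ additively, so that $nV=0$. Suppose that the image of $\Ker c$ in $V$ is non-trivial. This image then has an element of some prime order $p$, and so does the torsion group $\Ker c$. By~\ref{lem basic}(2), $X$ has no quotient isomorphic to $\Z/p$. Hence the $\Z/p$-vector space $V/pV$ is zero. Write $n=p^em$ with $m$ prime to $p$. Then $mV=mp^eV=0$, which is impossible since $V$ has an element of order $p$.
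\end{proof}

The second lemma is a crude quantitative case of Schur's theorem on commutator subgroups \cite[10.1.4]{Rob}.

\begin{lemma}\label{lem schur}
If $X$ is $n$-bounded, then $|X'|\leq b$.
\end{lemma}
\begin{proof}
Let $T$ be a set of coset representatives for $Z(X)$, so that $|T|\leq n$. For $s,t\in T$ choose $w_{s,t}\in Z(X)$ with $st\in Tw_{s,t}$. These elements generate a central subgroup $C$ of order at most $n^{n^2}$. The finite non-empty set $TC$ is closed under multiplication, so it is a subgroup. Since $X=TZ(X)$, every commutator in $X$ is a commutator of two elements of $T$. Thus $X'\subset TC$, and $|TC|\leq b$.
\end{proof}

The case distinction below is adapted from the proof of \cite[9.5]{BCFS}.

\begin{proof}[Proof of~\ref{thm bound}]
By~\ref{lem key}(2), all the $X_i$ are $n$-bounded. Consider one step $c:X\ra Y$ of the sequence, with image $I$. By~\ref{lem key}, we have $z(X)\leq z(Y)$ and $|X/X'|=|I/I'|$. There are two cases.
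\begin{itemize}
\item $IZ(Y)=Y$:\quad Then $I'=Y'$, and so $|X/X'|\leq|Y/Y'|$.
\item $IZ(Y)\neq Y$:\quad Then $z(X)\leq z(Y)/2$ by~\ref{lem key}(1). Moreover, \ref{lem schur} gives $|X/X'|\leq|Y|\leq b\,|Y/Y'|$.
\end{itemize}
As $z(G)\leq n$, the second case occurs at most $\log_2 n$ times. Consequently $|X_k/X_k'|\leq n\,b^{\log_2 n}$. Finally, $|X_k'|\leq b$ by~\ref{lem schur}.
\end{proof}

For use in the next two sections we describe the covers with central image, extending \cite[4.5]{BCFS}. For $k\geq1$ put $Y[k]:=\{y\in Y\mid y^k=1\}$. If this set lies in $Z(Y)$, then it is a subgroup, equal to $\Omega_k(Y)$.

\begin{cor}\label{cor central}
Let $Y$ be finite and let $c:X\ra Y$ be a cellular cover with $c(X)\subset Z(Y)$. Then $c$ is injective, and $c(X)=Y[k]$ for some $k\geq 1$.
\end{cor}
\begin{proof}
By~\ref{lem basic}(1), $X$ is abelian. So $c$ is injective by~\ref{lem key}(3), applied with $n=|Y|$. Let $k$ be the exponent of $X$; then $c(X)\subset Y[k]$. The finite abelian group $X$ maps onto $\Z/k$. Hence each element of $Y[k]$ lies in the image of some homomorphism $X\ra Y$. That homomorphism factors through $c$, so $Y[k]\subset c(X)$.
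\end{proof}

\section{Cellular covers of finite simple groups}\label{sec simple}

We now prove Theorem C. The abelian case is immediate. If $G=\Z/p$, then by~\ref{lem cover} and~\ref{cor central} the only possible values are $1$ and $G$. They are taken by $\Omega_1$ and by the identity functor. Since $H_2(\Z/p)=0$, this is what the theorem asserts.

For the rest of this section $G$ is a \textbf{non-abelian finite simple group}. We recall its universal central extension; see \cite[\S5]{Mi}, \cite[\S6.9]{W} and \cite[II.5--6]{Br}.
\begin{itemize}
\item[(U1)] There are a finite perfect group $E$ and a central extension $e:E\ra G$ such that, for every central extension $q:X\ra G$, there is a unique homomorphism $\rho:E\ra X$ with $q\rho=e$.
\item[(U2)] The kernel of $e$ is naturally $H_2(G)$. That is, for $\alpha\in\Aut(G)$, the unique automorphism $\tilde\alpha$ of $E$ with $e\tilde\alpha=\alpha e$ restricts to $H_2(\alpha)$ on $\Ker e=H_2(G)$.
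\end{itemize}

For a subgroup $N\subset H_2(G)$, put $E_N:=E/N$ and let $e_N:E_N\ra G$ be induced by $e$. Thus $G$ itself is $E_N$ for $N=H_2(G)$. By (U2), $N$ is invariant exactly when $\tilde\alpha(N)\subset N$ for all $\alpha\in\Aut(G)$.

If the group $X$ in (U1) is perfect, then $\rho$ is surjective, because $X=\rho(E)\Ker q$ gives $X=X'=\rho(E)'$. So every perfect central extension of $G$ is isomorphic, over $G$, to some $e_N$.

\begin{thm}\label{thm simple}
The assignment $N\mapsto E_N$ is a bijection from $\InvSub(H_2(G))$ onto the set of non-trivial members of $\Idem(G)$.
\end{thm}

The trivial group is $\Omega_1(G)$, so this gives Theorem C. The proof uses two lemmas. Part (2) of the first corresponds to \cite[8.3]{BCFS}.

\begin{lemma}\label{lem maps}
Let $N$ and $M$ be subgroups of $H_2(G)$.
\begin{enumerate}
\item Every proper normal subgroup of $E_N$ lies in $\Ker e_N$. In particular, $\Ker e_N=Z(E_N)$.
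\item Every non-trivial homomorphism $f:E_N\ra G$ equals $\alpha e_N$ for some $\alpha\in\Aut(G)$.
\item Let $\alpha\in\Aut(G)$. There is a homomorphism $h:E_N\ra E_M$ with $e_Mh=\alpha e_N$ if and only if $\tilde\alpha(N)\subset M$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent (1):\quad A normal subgroup $L$ that does not lie in $\Ker e_N$ maps onto the simple group $G$. Then $E_N=L\Ker e_N$. So $E_N/L$ is both abelian and perfect, and hence trivial.
\smallskip

\noindent (2):\quad By (1), $\Ker f\subset\Ker e_N$. The first of these subgroups has index at most $|G|$, and the second has index exactly $|G|$. So they are equal and $f$ is surjective.
\smallskip

\noindent (3):\quad If $\tilde\alpha(N)\subset M$, let $h$ be induced by $\tilde\alpha$. Conversely, given $h$, the two compositions
\[E\ra E_N\xrightarrow{h}E_M\qquad\text{and}\qquad E\xrightarrow{\tilde\alpha}E\ra E_M\]
both lift $\alpha e$. They are equal by~\ref{lem rigid}. The first kills $N$, so $\tilde\alpha(N)\subset M$.
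\end{proof}

\begin{lemma}\label{lem dichotomy}
Let $N$ be invariant and let $c:X\ra E_N$ be a cellular cover. Then either $c(X)\subset Z(E_N)$, or $X\cong E_M$ for some invariant $M$.
\end{lemma}
\begin{proof}
Assume that $c(X)$ is not central. By~\ref{lem basic}(3) and~\ref{lem maps}(1), $c$ is surjective. Then $X$ is perfect by~\ref{lem key}(3). The kernel of $e_Nc$ is $c^{-1}(Z(E_N))$, which is central by~\ref{lem basic}(1). We may therefore assume that $X=E_M$ and $e_Nc=e_M$ for some subgroup $M\subset H_2(G)$.

Let $\alpha\in\Aut(G)$. Since $N$ is invariant, \ref{lem maps}(3) gives $h:E_N\ra E_N$ with $e_Nh=\alpha e_N$. Since $c$ is a cellular cover, there is $g:E_M\ra E_M$ with $cg=hc$. Then $e_Mg=e_Nhc=\alpha e_M$, and~\ref{lem maps}(3) yields $\tilde\alpha(M)\subset M$.
\end{proof}

\begin{proof}[Proof of~\ref{thm simple}]
Let $N$ be invariant. By~\ref{lem maps}(2) and (3), every homomorphism $E_N\ra G$ factors through $e_N$. Thus $E_N\in\Idem(G)$ by~\ref{prop realize}.

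Conversely, let $X\in\Idem(G)$ be non-trivial, and let $c:X\ra G$ be the cellular cover given by~\ref{lem cover}. As $Z(G)=1$, Corollary~\ref{cor central} shows that $c(X)$ is not central. By~\ref{lem dichotomy} with $N=H_2(G)$, we get $X\cong E_M$ for some invariant $M$.

Finally, let $h:E_N\ra E_M$ be an isomorphism, with $N$ and $M$ invariant. By~\ref{lem maps}(2), $e_Mh=\alpha e_N$ for some $\alpha\in\Aut(G)$. By~\ref{lem maps}(3), $N=\tilde\alpha(N)\subset M$. By symmetry, $N=M$.
\end{proof}

\section{Iterating idempotent functors}

It remains to prove the second half of Theorem D. We do so by listing the members of $\Idem^\infty(G)$. The division into cases follows \cite[9.10]{BCFS}.

\begin{thm}\label{thm iterate}
Let $G$ be a finite simple group. Then $\Idem^\infty(G)=\Idem^2(G)$. This set consists of the groups $Y\in\Idem(G)$, together with those $Y[k]$, for $Y\in\Idem(G)$ and $k\geq1$, that lie in $Z(Y)$.
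\end{thm}
\begin{proof}
Let $\mathcal S$ be the set of isomorphism classes just described. A central $Y[k]$ equals $\Omega_k(Y)$, so $\mathcal S\subset\Idem^2(G)$. Also $G\in\mathcal S$. By~\ref{lem cover}, it is thus enough to show that if $W\in\mathcal S$ and $c:X\ra W$ is a cellular cover, then $X\in\mathcal S$.
\begin{itemize}
\item $W$ is abelian:\quad Then $W=Y[k]\subset Z(Y)$ for some $Y\in\Idem(G)$ and some $k$. (If $W\in\Idem(G)$, take $Y=W$ and $k=|W|$.) By~\ref{cor central}, there is $m$ with $X\cong W[m]=Y[\gcd(k,m)]$. This is again central in $Y$.
\item $W$ is not abelian:\quad Then $W\in\Idem(G)$ and $G$ is not abelian, so $W\cong E_N$ with $N$ invariant, by~\ref{thm simple}. Apply~\ref{lem dichotomy}. If $c(X)$ is central, then $X\cong c(X)=W[m]$ for some $m$, by~\ref{cor central}. Otherwise $X\in\Idem(G)$, by~\ref{thm simple}.
\end{itemize}
In each case $X\in\mathcal S$.
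\end{proof}

For example, take $G=A_5$, so that $E=\mathrm{SL}_2(5)$ and $H_2(G)=\Z/2$. Then $\Idem(G)=\{1,A_5,\mathrm{SL}_2(5)\}$. The only involution of $\mathrm{SL}_2(5)$ is central, so a second step adds exactly one group, $\Z/2$, and further steps add none.

\begin{thebibliography}{BCFS}

\bibitem[BCFS]{BCFS} M.~Blomgren, W.~Chach\'olski, E.~D.~Farjoun and Y.~Segev, \emph{Idempotent transformations of finite groups}, Adv. Math. \textbf{233} (2013), 56--86. Preprint version: \emph{Idempotent deformations of finite groups}, arXiv:1204.6566.

\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CDFS]{CDFS} W.~Chach\'olski, E.~Damian, E.~D.~Farjoun and Y.~Segev, \emph{The $A$-core and $A$-cover of a group}, J. Algebra \textbf{321} (2009), 631--666.

\bibitem[FGS]{FGS} E.~D.~Farjoun, R.~G\"obel and Y.~Segev, \emph{Cellular covers of groups}, J. Pure Appl. Algebra \textbf{208} (2007), 61--76.

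\bibitem[Mi]{Mi} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Annals of Mathematics Studies 72, Princeton University Press, 1971.

\bibitem[Rob]{Rob} D.~J.~S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem[RoSc]{RoSc} J.~L.~Rodr\'iguez and J.~Scherer, \emph{Cellular approximations using Moore spaces}, in: Cohomological methods in homotopy theory (Bellaterra, 1998), Progr. Math. 196, Birkh\"auser, 2001, 357--374.

\bibitem[W]{W} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
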